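\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\Zq}{Z^{(q)}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}

\title{A martingale proof of the local time identities for spectrally
negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the identities of Li and Zhou for the local times of
a spectrally negative L\'evy process at first passage times, at independent
exponential times and at inverse local times. Each identity is obtained by
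stopping a martingale built from a generalized scale function. The classical
two-sided exit identities are not assumed, and come out as a special case.
\end{abstract}

\section{Introduction}

Scale functions describe how a spectrally negative L\'evy process (SNLP)
leaves an interval. Suitably modified, they also describe where it spends its
time before leaving. Occupation times of a half line were treated in
\cite{LRZ11} by a perturbation argument, and those of a bounded interval in
\cite{LRZ14} by approximating the sample paths. With a Poisson approach,
\cite{LP} handled occupation times with a general weight and expressed their
Laplace transforms through solutions of Volterra equations.

The corresponding identities for local times are due to Li and Zhou \cite{LZ}.
For a SNLP $X$ of unbounded variation, with local times $l(y,t)$ and first
passage times $\tau_b^+$ and $\tau_c^-$, they showed that
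\begin{equation}\label{intro}
\Em_x\Big(\exp\Big(-q\tau_b^+-\sum_{j=1}^n p_j\,l(a_j,\tau_b^+)\Big);\,
\tau_b^+<\tau_c^-\Big)=\frac{\sW(x,c)}{\sW(b,c)},
\end{equation}
where $\sW$ is obtained from the scale function $\Wq$ by an explicit recursion
in $n$ steps. They also found the transform at the downward exit, the
resolvent density, and the transform at an inverse local time.

The proof in \cite{LZ} starts from the theorem of \cite{LP}, which in turn
rests on the classical exit and resolvent identities. It develops comparison
and convergence results for the Volterra equations, shrinks the weight to a
point mass one level at a time, and inverts a Laplace transform to reach the
inverse local time. Noba and P\'erez \cite{NP} extend the recursive approach
to processes of bounded variation, and pass from there to general additive
functionals by a further approximation. Contreras and Rivero \cite{CR} obtain
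exit identities for weighted occupation times from excursion theory.

In this paper we prove the three theorems of \cite{LZ}, in their original
generality, without any of these tools. The Laplace transform that defines
$\Wq$ implies directly that
\begin{equation}\label{intro2}
e^{-qt}\Wq(X_t-y)-\int_0^te^{-qs}\,l(y,ds)
\end{equation}
is a martingale. Thus adding a multiple of $\Wq(\cdot-a_j)$ to a function of
$X_t$ creates a drift carried by the level $a_j$. The recursion for $\sW$
picks exactly the multiples that cancel the drift of the exponential weight in
\eqref{intro}, and optional stopping does the rest. No fluctuation identity is
used. The only approximation is the one that defines local time, and it is
needed once, for a single level at a fixed time.

The ingredients have well known precedents. Multiplying a Feynman--Kac weight
by a solution of the associated Sturm--Liouville equation is the classical
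martingale method for Brownian local times; see \cite[Chapter XI]{RY}. For
recurrent L\'evy processes, martingales of this type appear in Iba's work on
penalization \cite{Iba1,Iba2}, with the renormalized zero resolvent as the
fundamental solution. Martingale proofs of the classical exit identities are
reviewed in \cite{KP}. Finally, \eqref{intro2} is a version of the Tanaka
formula for L\'evy processes \cite{SY,Tsu}. For $q>0$ it could be deduced from
the expression of the resolvent density in terms of $\Wq$ \cite{Pis}, although
we prove it directly. What we add is the observation that these ideas reduce
the theorems of \cite{LZ} to one integration by parts.

Section \ref{sec:pre} lists the facts about scale functions and local times
that we take as known. Section \ref{sec:main} states the identities and
illustrates them for Brownian motion. Section \ref{sec:proof} contains two
lemmas on martingales, followed by the proofs of the theorems.

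\section{Preliminaries}\label{sec:pre}

Throughout, $X=(X_t)_{t\ge0}$ is a L\'evy process with no positive jumps and
with paths of unbounded variation, as in \cite{LZ}. Its law when started at
$x$ is $\Pm_x$. Martingales and stopping times refer to the usual augmentation
of its natural filtration. The Laplace exponent $\psi$ is defined by
\begin{equation}\label{psi}
\Em_x\big(e^{\theta X_t}\big)=e^{\theta x+t\psi(\theta)},\qquad \theta,t\ge0.
\end{equation}

Fix $q\ge0$ and let $\Phi(q)$ be the largest root of $\psi(\theta)=q$. The
scale function $\Wq$ is continuous on $\R$, vanishes on $(-\infty,0]$, is
strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{W}
\int_0^\infty e^{-\theta z}\Wq(z)\,dz=\frac1{\psi(\theta)-q},
\qquad\theta>\Phi(q);
\end{equation}
see \cite[Chapter 8]{Kyp}. The value $\Wq(0)=0$ comes from the unbounded
variation of $X$. For Borel $f\ge0$ we write
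\[
\Wq*f(z):=\int_\R\Wq(z-y)f(y)\,dy,
\qquad\text{and}\qquad
\Zq(z):=1+q\int_0^z\Wq(y)\,dy.
\]

For $y\in\R$ the local time $l(y,\cdot)$ is a continuous, nondecreasing,
adapted process such that, for all $x\in\R$ and $t\ge0$,
\begin{equation}\label{lt}
\sup_{s\le t}\Big|\frac1{2\varepsilon}\int_0^s
\one_{\{|X_r-y|\le\varepsilon\}}\,dr-l(y,s)\Big|
\underset{\varepsilon\to0+}{\longrightarrow}0\quad\text{in }L^2(\Pm_x);
\end{equation}
see \cite[Proposition V.2]{Ber}. Its inverse
$l^{-1}(y,t):=\inf\{s\ge0: l(y,s)>t\}$ is a stopping time for each $t$, and
for Borel $g\ge0$ the change of variables formula
\cite[Chapter 0, \S4]{RY} reads
\begin{equation}\label{cv}
\int_0^\infty g(s)\,l(y,ds)
=\int_0^\infty g\big(l^{-1}(y,u)\big)\one_{\{l^{-1}(y,u)<\infty\}}\,du.
\end{equation}
By \eqref{lt} and the right continuity of $X$, almost surely $l(y,\cdot)$ is
constant just to the right of every $s$ with $X_s\ne y$. Hence
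$X_{l^{-1}(y,t)}=y$ whenever $l^{-1}(y,t)<\infty$, and by \eqref{cv} the
measure $l(y,ds)$ is carried by $\{s:X_s=y\}$.

For $c<b$ put
\[
\tau_b^+:=\inf\{t\ge0:X_t>b\},\quad \tau_c^-:=\inf\{t\ge0:X_t<c\},\quad
T:=\tau_b^+\wedge\tau_c^-.
\]
A nonzero L\'evy process leaves every bounded interval, so $T<\infty$ almost
surely. Since $X$ has no positive jumps, under $\Pm_x$ with $x\in[c,b]$ we
have
\begin{equation}\label{exit}
X_T=b\ \text{ on }\{\tau_b^+<\tau_c^-\},\qquad
X_T\le c\ \text{ on }\{\tau_c^-<\tau_b^+\},
\end{equation}
and almost surely one of these two events occurs.

\section{Main results}\label{sec:main}

From now on we fix $c<b$, an integer $n\ge0$, levels
$c<a_1\le\dots\le a_n$ and weights $p_1,\dots,p_n\ge0$, and we set
\[
A_t:=\sum_{j=1}^np_j\,l(a_j,t),\qquad M_t:=e^{-qt-A_t}.
\]

\subsection{Local times at first passage times}

Given $h:\R\to\R$, let $h_0:=h$,
\begin{equation}\label{rec}
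h_k(x):=h_{k-1}(x)+p_k\Wq(x-a_k)\,h_{k-1}(a_k),\qquad k=1,\dots,n,
\end{equation}
and write $\hat h:=h_n$. The generalized scale functions are
\[
\sW(\cdot,y):=\hat h\ \text{ for }h=\Wq(\cdot-y),\qquad
\sZ(\cdot,c):=\hat h\ \text{ for }h=\Zq(\cdot-c).
\]
In \cite{LZ} they are denoted by
$\sW^{(q;p_1,\dots,p_n)}_{(a_1,\dots,a_n)}$ and
$\sZ^{(q;p_1,\dots,p_n)}_{(a_1,\dots,a_n)}$. Induction on $k$ shows that $\sW$
is continuous on $\R^2$ and that
\begin{equation}\label{signs}
\sW(x,y)>0\ \ (x>y),\qquad \sW(x,y)=0\ \ (x\le y),\qquad
\sZ(x,c)=1\ \ (x\le c).
\end{equation}
We also put
\[
G(x,y):=\frac{\sW(x,c)}{\sW(b,c)}\,\sW(b,y)-\sW(x,y).
\]

\begin{thm}[{\cite[Theorems 3.1 and 3.2]{LZ}}]\label{thm:exit}
For every $x\in[c,b]$,
\begin{align}
\Em_x\big(e^{-q\tau_b^+-A_{\tau_b^+}};\,\tau_b^+<\tau_c^-\big)
&=\frac{\sW(x,c)}{\sW(b,c)},\label{up}\\
\Em_x\big(e^{-q\tau_c^--A_{\tau_c^-}};\,\tau_c^-<\tau_b^+\big)
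&=\sZ(x,c)-\frac{\sW(x,c)}{\sW(b,c)}\,\sZ(b,c),\label{down}
\end{align}
and, as measures in $y\in(c,b)$,
\begin{equation}\label{res}
\int_0^\infty e^{-qt}\,\Em_x\big(e^{-A_t};\,X_t\in dy,\ t<T\big)\,dt
=G(x,y)\,dy.
\end{equation}
\end{thm}

The case $n=1$ is Theorem 3.1 of \cite{LZ}. The case $n=0$ consists of the
classical two-sided exit identities and the classical killed resolvent. For
$q>0$, multiplying \eqref{res} by $q$ gives the joint transform at an
independent exponential time of rate $q$.

\subsection{Local times at inverse local time}

The level $a$ in the next statement may or may not be one of the $a_j$.

\begin{thm}[{\cite[Theorem 3.3]{LZ}}]\label{thm:inv}
For every $a\in(c,b)$ and $t\ge0$,
\[
\Em_a\big(e^{-q\,l^{-1}(a,t)-A_{l^{-1}(a,t)}};\,l^{-1}(a,t)<T\big)
=\exp\Big(-\frac{\sW(b,c)\,t}{\sW(b,a)\,\sW(a,c)}\Big).
\]
\end{thm}

\subsection{An example}

Let $X$ be standard Brownian motion and $q=0$, so that $\Wq(x)=2x^+$. The
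martingale \eqref{intro2} is then $2(X_t-y)^+-l(y,t)$, which is the one in
Tanaka's formula. The function $h=\sW(\cdot,c)$ is piecewise linear, and its
slope increases by $2p_jh(a_j)$ at $a_j$. In other words, \eqref{rec} solves
the Sturm--Liouville equation
\[
\tfrac12h''=h\sum_{j=1}^np_j\delta_{a_j}\quad\text{on }(c,\infty)
\]
from left to right. For a general SNLP, \eqref{intro2} lets $\Wq$ play the
part of $2x^+$. Because $\Wq$ also vanishes on $(-\infty,0]$, the same
left-to-right construction works in spite of the jumps.

\section{Proofs of the main results}\label{sec:proof}

\subsection{Martingales associated with the scale functions}

\begin{lem}\label{lem:tanaka}
Let $y\in\R$, and let $f\ge0$ be a bounded Borel function that vanishes near
$-\infty$. Under every $\Pm_x$, the processes
\begin{gather}
e^{-qt}\,\Wq*f(X_t)-\int_0^te^{-qs}f(X_s)\,ds,\label{mf}\\
e^{-qt}\,\Wq(X_t-y)-\int_0^te^{-qs}\,l(y,ds)\label{my}
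\end{gather}
are c\`adl\`ag martingales.
\end{lem}

\begin{proof}
We claim that for every Borel $g\ge0$,
\begin{equation}\label{mean}
\Em_x\big(e^{-qt}\,\Wq*g(X_t)\big)
=\Wq*g(x)+\Em_x\int_0^te^{-qs}g(X_s)\,ds.
\end{equation}
If $g(z)=e^{\theta z}$ with $\theta>\Phi(q)$, then
$\Wq*g=g/(\psi(\theta)-q)$ by \eqref{W}, and by \eqref{psi} both sides of
\eqref{mean} equal $e^{\theta x+(\psi(\theta)-q)t}/(\psi(\theta)-q)$. By
Tonelli's theorem, each side of \eqref{mean} is the integral of $g$ against a
positive measure on $\R$. The two measures have the same finite Laplace
transform on an open interval, so they coincide. This proves the claim.

Since $f(z)\le Ce^{\theta z}$ for some $C$, all terms of \eqref{mean} are
finite for $g=f$. The Markov property then shows that \eqref{mf} is a
martingale.

Now take $f=\frac1{2\varepsilon}\one_{[y-\varepsilon,y+\varepsilon]}$ in
\eqref{mf}, with $\varepsilon\le1$, and let $\varepsilon\to0+$. As $\Wq$ is
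continuous and nondecreasing, $\Wq*f(X_t)$ tends to $\Wq(X_t-y)$ and is
dominated by the integrable variable $\Wq*\one_{[y-2,y-1]}(X_t)$. By
\eqref{lt} and an integration by parts, the integral in \eqref{mf} tends in
$L^2$ to the integral in \eqref{my}. So for each $t$, \eqref{mf} converges to
\eqref{my} in $L^1$, and \eqref{my} is a martingale. Both processes are
c\`adl\`ag because $\Wq$ and $\Wq*f$ are continuous.
\end{proof}

The next lemma says that the passage from $h$ to $\hat h$ compensates exactly
for the weight $e^{-A_t}$.

\begin{lem}\label{lem:kill}
Let $x\in[c,b]$, let $h$ be continuous and bounded on $(-\infty,b]$, and let
$B$ be a continuous, nondecreasing, adapted process. Suppose that
$e^{-qt}h(X_t)-\int_0^te^{-qs}\,dB_s$, stopped at $T$, is a
$\Pm_x$-martingale. Then for every stopping time $S\le T$,
\begin{equation}\label{key}
\Em_x\big(M_S\,\hat h(X_S)\big)=\hat h(x)+\Em_x\int_0^SM_t\,dB_t.
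\end{equation}
\end{lem}

\begin{proof}
Since $\Wq(a_j-a_k)=0$ for $k\ge j$, steps $j,\dots,n$ of \eqref{rec} do not
change the value at $a_j$, that is, $h_{j-1}(a_j)=\hat h(a_j)$. Summing
\eqref{rec} therefore gives
\begin{equation}\label{fix}
\hat h=h+\sum_{j=1}^np_j\,\hat h(a_j)\,\Wq(\cdot-a_j).
\end{equation}
Let $Y_t:=e^{-qt}\hat h(X_t)$. By \eqref{fix}, the hypothesis and
\eqref{my}, there is a martingale $N$ such that on $[0,T]$
\begin{align*}
dY_t&=dN_t+e^{-qt}\,dB_t+e^{-qt}\sum_{j=1}^np_j\,\hat h(a_j)\,l(a_j,dt)\\
&=dN_t+e^{-qt}\,dB_t+Y_t\,dA_t.
\end{align*}
The second equality holds because $l(a_j,dt)$ is carried by
$\{t:X_t=a_j\}$. As $A$ is continuous and nondecreasing, integration by parts
yields
\[
d\big(M_t\,\hat h(X_t)\big)=e^{-A_t}\big(dY_t-Y_t\,dA_t\big)
=e^{-A_t}\,dN_t+M_t\,dB_t.
\]
Hence \eqref{key} holds with $S\wedge R_m$ in place of $S$, where
$R_m\uparrow\infty$ are bounded stopping times that localize
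$\int e^{-A}\,dN$. Let $m\to\infty$, recalling that $S<\infty$. On the left we
use bounded convergence, since $X\le b$ on $[0,T]$ and $\hat h$ is bounded on
$(-\infty,b]$. On the right we use monotone convergence.
\end{proof}

For the two generalized scale functions, \eqref{fix} is Lemma 4.5 of
\cite{LZ}, where it is derived by a limiting argument.

\subsection{Proofs of Theorems \ref{thm:exit} and \ref{thm:inv}}

Let $x\in[c,b]$ and let $S\le T$ be a stopping time. By \eqref{my}, Lemma
\ref{lem:kill} applies to $h=\Wq(\cdot-y)$ and $B=l(y,\cdot)$, so
\begin{equation}\label{Wy}
\Em_x\big(M_S\,\sW(X_S,y)\big)=\sW(x,y)+\Em_x\int_0^SM_t\,l(y,dt),
\qquad y\in\R.
\end{equation}
The last term vanishes for $y<c$, because $X\ge c$ before $T$. Letting
$y\uparrow c$, we get by bounded convergence
\begin{equation}\label{Wc}
\Em_x\big(M_S\,\sW(X_S,c)\big)=\sW(x,c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
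Denote the left hand sides of \eqref{up} and \eqref{down} by $u$ and $v$. We
take $S=T$ three times, and each time we evaluate the function at $X_T$ by
\eqref{exit} and \eqref{signs}.

First, \eqref{Wc} reads $u\,\sW(b,c)=\sW(x,c)$, which is \eqref{up}.

Next, let $f=q\one_{[c,\infty)}$, so that $\Wq*f=\Zq(\cdot-c)-1$. For
$t\le T$ the integral in \eqref{mf} is $1-e^{-qt}$, so the martingale
\eqref{mf} equals $e^{-qt}\Zq(X_t-c)-1$. Lemma \ref{lem:kill} with
$h=\Zq(\cdot-c)$ and $B=0$ gives $u\,\sZ(b,c)+v=\sZ(x,c)$, which is
\eqref{down}.

Finally, let $f\ge0$ be bounded, Borel and zero outside $(c,b)$. By
\eqref{mf}, Lemma \ref{lem:kill} applies to $h=\Wq*f$ and
$dB_t=f(X_t)\,dt$. The recursion \eqref{rec} is linear, so
$\hat h=\int_c^b\sW(\cdot,y)f(y)\,dy$, and \eqref{key} reads
\[
u\int_c^b\sW(b,y)f(y)\,dy
=\int_c^b\sW(x,y)f(y)\,dy+\Em_x\int_0^TM_tf(X_t)\,dt.
\]
This is \eqref{res}.
\end{proof}

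\begin{proof}[Proof of Theorem \ref{thm:inv}]
The function $G(\cdot,a)$ is a linear combination of $\sW(\cdot,c)$ and
$\sW(\cdot,a)$. So \eqref{Wy} and \eqref{Wc} give, for $x\in[c,b]$ and every
stopping time $S\le T$,
\begin{equation}\label{green}
\Em_x\big(M_S\,G(X_S,a)\big)+\Em_x\int_0^SM_s\,l(a,ds)=G(x,a).
\end{equation}
By \eqref{exit} and \eqref{signs},
\[
G(X_T,a)=0\qquad\text{and}\qquad
G(a,a)=\frac{\sW(b,a)\,\sW(a,c)}{\sW(b,c)}>0.
\]
Put $\sigma_t:=l^{-1}(a,t)$ and $\phi(t):=\Em_a(M_{\sigma_t};\,\sigma_t<T)$,
and take $x=a$ and $S=\sigma_t\wedge T$ in \eqref{green}. The first term is
$G(a,a)\phi(t)$, since $X_{\sigma_t}=a$ on $\{\sigma_t<T\}$. As $l(a,\cdot)$
is continuous, $\sigma_r<S$ holds exactly when $r<t$ and $\sigma_r<T$. By
\eqref{cv}, the second term is therefore $\int_0^t\phi(r)\,dr$. Thus
\[
G(a,a)\,\phi(t)+\int_0^t\phi(r)\,dr=G(a,a),\qquad t\ge0,
\]
and hence $\phi(t)=\exp(-t/G(a,a))$.
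\end{proof}

\begin{rmk}
Other stopping times in \eqref{green} give other identities. For example, let
$\tau^{\{a\}}:=\inf\{t>0:X_t=a\}$ and take $S=\tau^{\{a\}}\wedge T$. Then
$l(a,S)=0$, so
\[
\Em_x\big(M_{\tau^{\{a\}}};\,\tau^{\{a\}}<T\big)=\frac{G(x,a)}{G(a,a)}.
\]
For $n=0$ this is the hitting time formula of \cite[Lemma 3.1]{LZ}.
\end{rmk}

\end{document}
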